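\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\calclayout

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dx}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frb}{\mathfrak b}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\L}{\operatorname{L}}
\renewcommand{\H}{\operatorname{H}}

\begin{document}

\title[Gaussian bounds by comparison]{Gaussian bounds for the Kolmogorov equation by comparison}
\author{Claude}
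\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp lower bound on the fundamental solution of the Kolmogorov equation with rough coefficients, and of Nash's $G$ bound. If $u$ and $f$ are nonnegative solutions for two different diffusion coefficients, then $\int u^2f^{-q}$ is nonincreasing in time for a small $q>0$. Choosing one coefficient to be constant transfers the Gaussian lower bound from Kolmogorov's explicit kernel to the rough one. No trajectories, Poincar\'e inequality or chaining are needed. Exchanging the roles of the two solutions also gives the upper bound.
\end{abstract}

\maketitle

\section{Introduction}

We study the Kolmogorov equation
\begin{equation}\label{eq:kol}
  (\partial_t+v\cdot\nabla_x)f=\nabla_v\cdot(\fra\nabla_vf).
\end{equation}
A weak solution on a bounded time interval $(s,t)$ is a distributional solution which belongs to $\L^2((s,t)\times\R^d_x;\H^1_v(\R^d))$. We fix $0<\lambda\le\Lambda$ and call a measurable coefficient $\fra=\fra(t,x,v)\in\R^{d\times d}$ \emph{admissible} if
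\begin{align}
  \langle\fra\xi,\xi\rangle&\ge\lambda\abs{\xi}^2,\tag{\textbf{H1}}\label{eq:H1}\\
  \abs{\fra\xi}^2&\le\Lambda\langle\fra\xi,\xi\rangle\tag{\textbf{H2}}\label{eq:H2}
\end{align}
for all $\xi\in\R^d$ and almost all $(t,x,v)$. Symmetry is not assumed. The constant matrix $\Lambda\,\id$ is admissible. We use it to extend to all times a coefficient given only for $t\in(0,T)$.

For parabolic equations with rough coefficients, two-sided Gaussian bounds are due to Aronson \cite{Aronson}. Fabes and Stroock \cite{FS} derived them by the method of Nash \cite{Nash}. Their lower bound starts from Nash's $G$ bound, which controls a Gaussian average of the logarithm of the kernel. This gives a bound near the diagonal, which is then iterated along a chain of balls.

For \eqref{eq:kol}, Auscher, Imbert and Niebel \cite{AIN2} constructed the fundamental solution $\Gamma$. Using the local boundedness of solutions \cite{PP,GIMV}, they showed that
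\begin{equation}\label{eq:upper}
  \Gamma(t,x,v,s,y,w)\le\frac{C_0}{(t-s)^{2d}}\exp\left(-C_1\left(\frac{\abs{x-y-(t-s)w}^2}{(t-s)^3}+\frac{\abs{v-w}^2}{t-s}\right)\right)
\end{equation}
with positive constants $C_0=C_0(d,\lambda,\Lambda)$ and $C_1=C_1(\lambda,\Lambda)$. We know of two routes to the matching lower bound. Lanconelli, Pascucci and Polidoro \cite{LPP} iterate the Harnack inequality of \cite{GIMV} along chains of cylinders. Dietert and Niebel \cite{DN} follow Nash, Fabes and Stroock. They use the critical kinetic trajectories of \cite{DMNZ} to prove a weak $\L^1$ estimate for the logarithm of supersolutions. With \eqref{eq:upper} this gives a $G$ bound for the equation and for its adjoint, then a bound near the diagonal, and finally the lower bound by chaining.

\bigskip

In this article, we replace these steps by one energy estimate for a pair of solutions. Throughout, we set
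\begin{equation*}
  q:=\frac{\lambda}{2\Lambda}\in\left(0,\frac12\right].
\end{equation*}

\begin{lemma}\label{lem:mono}
Let $u,f\ge0$ be bounded weak solutions of \eqref{eq:kol} on $(s,t)$ with admissible coefficients $\fra$ and $\frb$, respectively. Then, for every $\epsilon>0$,
\begin{equation*}
  \int_{\R^{2d}}\frac{u(t)^2}{(f(t)+\epsilon)^q}\dx(x,v)\le\int_{\R^{2d}}\frac{u(s)^2}{(f(s)+\epsilon)^q}\dx(x,v).
\end{equation*}
\end{lemma}

The proof, given in Section~\ref{sec:comp}, consists of completing a square. The point is that $\fra$ and $\frb$ are unrelated. If $u$ solves the equation with constant coefficient and has the same initial value as $f$, the lemma says that $f$ cannot be very small where the explicit function $u$ is large. All the kinetic geometry is thus supplied by Kolmogorov's formula. In Section~\ref{sec:lower} we apply this observation once, on the middle third of the time interval, and obtain the two main results of \cite{DN}.

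\begin{theorem}\label{thm:lower}
Let $\fra$ be admissible. There are $c_0=c_0(d,\lambda,\Lambda)>0$ and an absolute constant $c_*>0$ such that, for all $s<t$ and almost all $x,v,y,w\in\R^d$,
\begin{equation*}
  \Gamma(t,x,v,s,y,w)\ge\frac{c_0}{(t-s)^{2d}}\exp\left(-\frac{c_*}{\lambda}\left(\frac{\abs{x-y-(t-s)w}^2}{(t-s)^3}+\frac{\abs{v-w}^2}{t-s}\right)\right).
\end{equation*}
\end{theorem}

\begin{coro}[Nash's $G$ bound]\label{cor:G}
There is $C=C(d,\lambda,\Lambda)<\infty$ such that, whenever $\abs{(x,v)}\le1$,
\begin{equation*}
  \int_{\R^{2d}}\ee^{-\pi(\abs{y}^2+\abs{w}^2)}\log\Gamma(1,y,w,0,x,v)\dx(y,w)\ge-C.
\end{equation*}
\end{coro}

In \cite[Theorem~1.2]{DN} the rate in the exponential depends on $d$, $\lambda$ and $\Lambda$. The rate $c_*/\lambda$ is optimal up to the value of $c_*$, as the example $\fra=\lambda\,\id$ shows.

As in \cite{DN}, we take the construction of $\Gamma$ and the bound \eqref{eq:upper} from \cite{AIN2}. Section~\ref{sec:upper}, which is not needed for the results above, shows that \eqref{eq:upper} itself follows from Lemma~\ref{lem:mono}. The two-sided bound therefore requires only the $\L^2$ theory of \eqref{eq:kol}, and no result of De Giorgi--Nash--Moser type.

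Lemma~\ref{lem:mono} has several precursors. It is a weighted energy estimate in the style of Aronson \cite{Aronson} and Davies \cite{Davies}, whose weight is a negative power of a solution, as in Moser's work \cite{Moser}. The closest statement we know is in the exposition \cite{LMMNSZ} of the kinetic Aleksandrov estimate. There, the classical decay of $\int u^2/f$ and its variant for smaller powers of $f$ are applied to two solutions of the \emph{same} auxiliary heat flow. Functionals of two solutions with different diffusion matrices appear in the relative entropy estimates of \cite{BRS} and in the Bellman function method of \cite{CD}. We have not found Lemma~\ref{lem:mono}, or its application to Gaussian bounds, in the literature.

\section{Weak solutions and Kolmogorov's kernel}
\label{sec:prelim}

We write $z=(x,v)$ and $z'=(y,w)$. Integrals without a domain are over $\R^{2d}$, and $(\psi,\phi):=\int\psi\phi$. For $\sigma\in\R$ and $\tau>0$ we set
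\begin{equation*}
  \Theta_\sigma z:=(x+\sigma v,v),\qquad\abs{z}_\tau^2:=\frac{\abs{x}^2}{\tau^3}+\frac{\abs{v}^2}{\tau}.
\end{equation*}
The expression multiplying $-C_1$ in \eqref{eq:upper} is then $\abs{z-\Theta_{t-s}z'}_{t-s}^2$. The maps $\Theta_\sigma$ form a group of linear, measure-preserving maps, and
\begin{equation}\label{eq:shear}
  \abs{\Theta_\sigma z}_\tau^2\le3\abs{z}_\tau^2\qquad\text{if }\abs{\sigma}\le\tau.
\end{equation}

We quote the following facts, valid for every admissible $\fra$.
\begin{enumerate}[label=\textbf{(F\arabic*)},itemsep=0.15cm]
\item\label{F1} Weak solutions are continuous in time with values in $\L^2(\R^{2d})$, and each $\psi\in\L^2(\R^{2d})$ is the value at time $s$ of a unique weak solution $t\mapsto\Gamma(t,s)\psi$. The operators $\Gamma(t,s)$ are bounded and satisfy $\Gamma(t,s)=\Gamma(t,r)\Gamma(r,s)$ for $s<r<t$. The function $s\mapsto\Gamma(t,s)^*\psi$ is the weak solution of $-(\partial_s+v\cdot\nabla_x)g=\nabla_v\cdot(\fra^T\nabla_vg)$ with $g(t)=\psi$. See \cite{AIN1} and \cite[Theorem~2.2, Proposition~3.2]{AIN2}.
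\item\label{F2} The operators $\Gamma(t,s)$ and $\Gamma(t,s)^*$ map each bounded function with compact support to an integrable function with the same integral. This is the conservation property of \cite[Section~4]{AIN2}.
\item\label{F3} For $s<t$, the operator $\Gamma(t,s)$ has an integral kernel $\Gamma(t,z,s,z')$, which satisfies \eqref{eq:upper} for almost all $(z,z')$. See \cite[Theorems~4.12 and~4.14]{AIN2}.
\end{enumerate}

For $\fra=\Lambda\,\id$ we write $P_{t-s}$ in place of $\Gamma(t,s)$. By \cite{Kolmogorov}, the kernel of $P_\tau$ is
\begin{equation*}
  K_\tau(z,z')=\frac{\kappa}{\tau^{2d}}\exp\left(-\frac{\abs{V}^2}{4\Lambda\tau}-\frac{3\abs{X-\frac\tau2V}^2}{\Lambda\tau^3}\right),\qquad(X,V)=z-\Theta_\tau z',
\end{equation*}
with $\kappa=(\sqrt3/(2\pi\Lambda))^d$. The quadratic form $3\abs{X}^2-3X\cdot V+\abs{V}^2$ has the eigenvalues $2\pm\frac12\sqrt{13}\in[\frac16,4]$. Hence
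\begin{equation}\label{eq:K}
  \frac{\kappa}{\tau^{2d}}\,\ee^{-\frac4\Lambda\abs{z-\Theta_\tau z'}_\tau^2}\le K_\tau(z,z')\le\frac{\kappa}{\tau^{2d}}\,\ee^{-\frac1{6\Lambda}\abs{z-\Theta_\tau z'}_\tau^2}.
\end{equation}

We also need the standard chain rule, whose proof we include.

\begin{lemma}\label{lem:chain}
Let $u_1,u_2$ be weak solutions on $(s,t)$ with admissible coefficients $\fra_1,\fra_2$, and let $U=(u_1,u_2)$. If $\Phi\in C^2(\R^2)$ has bounded second derivatives, $\Phi(0)=0$ and $\nabla\Phi(0)=0$, then
\begin{equation*}
  \int\Phi(U(s))-\int\Phi(U(t))=\int_s^t\!\!\int\sum_{i,j=1}^2\partial_{ij}\Phi(U)\,\langle\fra_i\nabla_vu_i,\nabla_vu_j\rangle.
\end{equation*}
\end{lemma}

\begin{proof}
Write $\tilde g(r,z)=g(r,\Theta_rz)$, $D=\nabla_v-r\nabla_x$ and $J_i=\fra_i\nabla_vu_i$. Then $\partial_r\tilde u_i=D\cdot\tilde J_i$ and $D\tilde u_i=\widetilde{\nabla_vu_i}\in\L^2$. Let a superscript $\delta$ denote mollification in $z$. It commutes with $\partial_r$ and $D$, so $\tilde u_i^\delta\in\H^1((s,t);\H^1(\R^{2d}))$, and an integration by parts gives
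\begin{equation*}
  \int\Phi(\tilde U^\delta(s))-\int\Phi(\tilde U^\delta(t))=\int_s^t\!\!\int\sum_{i,j=1}^2\partial_{ij}\Phi(\tilde U^\delta)\,\langle\tilde J_i^\delta,(D\tilde u_j)^\delta\rangle.
\end{equation*}
Let $\delta\to0$. The left-hand side converges because $U\mapsto\int\Phi(U)$ is continuous on $\L^2$. On the right, both entries of the scalar product converge in $\L^2$, while $\partial_{ij}\Phi(\tilde U^\delta)$ is bounded and converges almost everywhere along a subsequence. It remains to undo the change of variables.
\end{proof}

Taking for $\Phi$ a nonnegative convex function of $u_1$ that vanishes exactly on $[0,M]$, we obtain the maximum principle: if $0\le\psi\le M$, then $0\le\Gamma(t,s)\psi\le M$. In particular the kernel is nonnegative. By \ref{F2}, it is a probability density in $z$ for almost every $z'$, and in $z'$ for almost every $z$.

\section{A comparison estimate for the Kolmogorov equation}
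\label{sec:comp}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Let $0\le u,f\le M$. We apply Lemma~\ref{lem:chain} with a compactly supported $\Phi$ that equals $u^2(f+\epsilon)^{-q}$ near $[0,M]^2$. With
\begin{equation*}
  \xi=\nabla_vu,\qquad\eta=\frac{u}{f+\epsilon}\nabla_vf,\qquad A=\langle\fra\xi,\xi\rangle^{1/2},\qquad B=\langle\frb\eta,\eta\rangle^{1/2},
\end{equation*}
the integrand on the right-hand side is $(f+\epsilon)^{-q}$ times
\begin{equation*}
  I=2A^2-2q\big(\langle\fra\xi,\eta\rangle+\langle\frb\eta,\xi\rangle\big)+q(1+q)B^2.
\end{equation*}
By \eqref{eq:H1} and \eqref{eq:H2}, each of the two mixed terms is at most $\sqrt{\Lambda/\lambda}\,AB=AB/\sqrt{2q}$. Therefore
\begin{equation*}
  I\ge2A^2-2\sqrt{2q}\,AB+qB^2=\big(\sqrt2A-\sqrt qB\big)^2\ge0.\qedhere
\end{equation*}
\end{proof}

We use the lemma in the following form.

\begin{coro}\label{cor:comp}
Let $\psi,\phi$ be probability densities on $\R^{2d}$ which are bounded by $M$. Then, for all $s<t$,
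\begin{equation*}
  (P_{t-s}\psi,\phi)^2\le M^{2-q}\,(\Gamma(t,s)\psi,\phi)^q.
\end{equation*}
\end{coro}

\begin{proof}
Set $u=P_{t-s}\psi$ and $F=\Gamma(t,s)\psi+\epsilon$. Lemma~\ref{lem:mono} gives
\begin{equation*}
  \int u^2F^{-q}\le\int\psi^{2-q}\le M^{1-q}.
\end{equation*}
By the Cauchy--Schwarz inequality, and then Jensen's inequality for the density $\phi$,
\begin{equation*}
  (u,\phi)^2\le\int u^2F^{-q}\int\phi^2F^q\le M^{2-q}\int\phi F^q\le M^{2-q}(F,\phi)^q.
\end{equation*}
Now let $\epsilon\to0$.
\end{proof}

\begin{remark}
The corollary cannot be applied to Dirac masses, because of the factor $M^{2-q}$. We therefore use the first and last thirds of the time interval to spread out the two poles. This is the only role of \eqref{eq:upper}.
\end{remark}

\section{The lower bound on the fundamental solution}
\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\tau=(t-s)/3$ and
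\begin{equation*}
  \psi(\zeta')=\Gamma(s+\tau,\zeta',s,z'),\qquad\phi(\zeta)=\Gamma(t,z,t-\tau,\zeta).
\end{equation*}
For almost all $(z,z')$, the following statements hold. By the composition rule in \ref{F1},
\begin{equation}\label{eq:CK}
  \Gamma(t,z,s,z')=\big(\Gamma(t-\tau,s+\tau)\psi,\phi\big).
\end{equation}
The functions $\psi$ and $\phi$ are probability densities. By \eqref{eq:upper}, they are bounded by $M=C_0\tau^{-2d}$ and satisfy
\begin{equation}\label{eq:moments}
  \int\abs{\zeta'-\Theta_\tau z'}_\tau^2\psi(\zeta')\dx\zeta'\le m,\qquad\int\abs{z-\Theta_\tau\zeta}_\tau^2\phi(\zeta)\dx\zeta\le m,
\end{equation}
where $m=C_0\int\abs{\zeta}^2\ee^{-C_1\abs{\zeta}^2}\dx\zeta$.

We estimate $(P_\tau\psi,\phi)$ from below. Set $R=\abs{z-\Theta_{3\tau}z'}_\tau^2$. The identity
\begin{equation*}
  \zeta-\Theta_\tau\zeta'=\Theta_{-\tau}(z-\Theta_{3\tau}z')-\Theta_{-\tau}(z-\Theta_\tau\zeta)-\Theta_\tau(\zeta'-\Theta_\tau z'),
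\end{equation*}
together with \eqref{eq:shear} and \eqref{eq:moments}, shows that
\begin{equation*}
  \iint\abs{\zeta-\Theta_\tau\zeta'}_\tau^2\,\phi(\zeta)\psi(\zeta')\dx\zeta\dx\zeta'\le9(R+2m).
\end{equation*}
By \eqref{eq:K} and Jensen's inequality for the exponential,
\begin{equation*}
  (P_\tau\psi,\phi)=\iint K_\tau(\zeta,\zeta')\phi(\zeta)\psi(\zeta')\dx\zeta\dx\zeta'\ge\frac{\kappa}{\tau^{2d}}\,\ee^{-\frac{36}{\Lambda}(R+2m)}.
\end{equation*}

We apply Corollary~\ref{cor:comp} to \eqref{eq:CK}. Since $2/q=4\Lambda/\lambda$, we find
\begin{equation*}
  \Gamma(t,z,s,z')\ge M\left(\frac{(P_\tau\psi,\phi)}{M}\right)^{2/q}\ge\frac{C_0}{\tau^{2d}}\left(\frac{\kappa}{C_0}\right)^{2/q}\ee^{-\frac{144}{\lambda}(R+2m)}.
\end{equation*}
As $R\le27\abs{z-\Theta_{t-s}z'}_{t-s}^2$, this is the claim with $c_*=27\cdot144$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:G}]
Denote the pole by $z'$, so that $\abs{z'}\le1$. For almost every such $z'$, Theorem~\ref{thm:lower} and \eqref{eq:shear} give
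\begin{equation}\label{eq:loglower}
  \log\Gamma(1,z,0,z')\ge\log c_0-\frac{c_*}{\lambda}\big(2\abs{z}^2+6\big)\qquad\text{for almost all }z,
\end{equation}
and we integrate against $\ee^{-\pi\abs{z}^2}$.

A statement for every pole refers to a version of the kernel. As in \cite{DN}, it is understood that $f=\Gamma(\cdot,\cdot,0,z')$ is, for each $z'$, a nonnegative weak solution for positive times which has unit mass and satisfies \eqref{eq:upper}. Then $f(1)=\Gamma(1,\frac23)\Gamma(\frac23,\frac13)f(\frac13)$, so \eqref{eq:CK} holds for this $z'$ and almost all $z$, with $\psi=f(\frac13)$. The proof of Theorem~\ref{thm:lower} uses nothing else about $z'$. Hence \eqref{eq:loglower} holds for every pole with $\abs{z'}\le1$.
\end{proof}

\section{The upper bound on the fundamental solution}
\label{sec:upper}

The proofs of the results in the introduction are complete. We now show that \ref{F3} can be recovered from \ref{F1} and \ref{F2}, which \cite{AIN2} proves by $\L^2$ methods alone. Neither Lemma~\ref{lem:mono} nor the maximum principle used \ref{F3}. This time the rough solution is in the numerator. The weighted norm below, and the passage from it to a pointwise bound, are standard; see for instance \cite{Grigoryan}.

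Constants $C$ depend only on $d,\lambda,\Lambda$. We set $\beta=(12\Lambda+6)^{-1}$ and $\alpha=q\beta\le\frac1{12}$. For $r>0$, let $\psi_r$ be the uniform probability density on $\{\abs{z}_r\le1\}$, so that $\psi_r\le Cr^{-2d}$.

\begin{lemma}\label{lem:L2}
Let $r>0$ and $u(t)=\Gamma(t,0)\psi_r$. For $t=\alpha^{-n}r$ with $n=0,1,2,\dots$, we have
\begin{equation*}
  E(t):=t^{2d}\int u(t,z)^2\,\ee^{\alpha\abs{z}_t^2}\dx z\le C.
\end{equation*}
\end{lemma}

\begin{proof}
By \ref{F2} and the maximum principle, $u(s)$ is a bounded probability density for each $s\ge0$. Let $t>0$, $0\le s\le t/2$ and $\tau=t-s$. We compare $u$ on $(s,t)$ with
\begin{equation*}
  f(\sigma)=P_{\sigma-s}\big(u(s)\,\ee^{-\abs{\cdot}_t^2}\big).
\end{equation*}
By \eqref{eq:shear} and $\abs{\cdot}_t\le\abs{\cdot}_\tau$,
\begin{equation*}
  \beta\abs{z}_t^2\le2\beta\abs{z-\Theta_\tau z'}_t^2+6\beta\abs{z'}_t^2\le\frac1{6\Lambda}\abs{z-\Theta_\tau z'}_\tau^2+\abs{z'}_t^2.
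\end{equation*}
Thus \eqref{eq:K} and $\int u(s)=1$ yield $f(t,z)\le Ct^{-2d}\ee^{-\beta\abs{z}_t^2}$. We insert this in Lemma~\ref{lem:mono} and let $\epsilon\to0$. Jensen's inequality for the density $u(s)$, together with $q\le1-q$, then gives
\begin{equation*}
  t^{2dq}\int u(t)^2\ee^{\alpha\abs{z}_t^2}\le C\int u(s)^{2-q}\ee^{q\abs{z}_t^2}\le C\left(\int u(s)^2\ee^{\abs{z}_t^2}\right)^{1-q}.
\end{equation*}
In other words,
\begin{equation*}
  E(t)\le C\left(t^{2d}\int u(s)^2\ee^{\abs{z}_t^2}\right)^{1-q}.
\end{equation*}
The choice $s=0$, $t=r$ gives $E(r)\le C$. The choice $s=\alpha t$ gives $E(t)\le CE(\alpha t)^{1-q}$, because $\abs{z}_t^2\le\alpha\abs{z}_{\alpha t}^2$. By induction, $E(\alpha^{-n}r)\le\max\{C,C^{1/q}\}$ for all $n$.
\end{proof}

\begin{proof}[Proof of \ref{F3}]
Condition \eqref{eq:H2} says that $\fra-\frac\Lambda2\id$ has operator norm at most $\frac\Lambda2$, so $\fra^T$ is admissible. The substitutions $(t,z)\mapsto(t_0+t,z+\Theta_tz_0)$ preserve the class of equations \eqref{eq:kol}, and $(t,x,v)\mapsto(-t,-x,v)$ turns the backward equation in \ref{F1} into a forward one. Hence Lemma~\ref{lem:L2} applies around every point and in both directions of time.

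Fix $s<t$, let $\tau=(t-s)/2$ and $r=\alpha^n\tau$, and set
\begin{equation*}
  g=\Gamma(s+\tau,s)\psi_r(\cdot-z'),\qquad h=\Gamma(t,t-\tau)^*\psi_r(\cdot-z).
\end{equation*}
Then
\begin{equation*}
  \int g(\zeta)^2\ee^{\alpha\abs{\zeta-\Theta_\tau z'}_\tau^2}\dx\zeta+\int h(\zeta)^2\ee^{\alpha\abs{\zeta-\Theta_{-\tau}z}_\tau^2}\dx\zeta\le C\tau^{-2d}.
\end{equation*}
By \eqref{eq:shear}, we have $\abs{z-\Theta_{2\tau}z'}_\tau^2\le6\abs{\zeta-\Theta_\tau z'}_\tau^2+6\abs{\zeta-\Theta_{-\tau}z}_\tau^2$ for every $\zeta$. The Cauchy--Schwarz inequality therefore gives
\begin{equation*}
  0\le\big(\Gamma(t,s)\psi_r(\cdot-z'),\psi_r(\cdot-z)\big)=(g,h)\le\frac{C}{(t-s)^{2d}}\,\ee^{-\frac{\alpha}{12}\abs{z-\Theta_{t-s}z'}_{t-s}^2}.
\end{equation*}
As a function of $(z,z')$, the quantity $(g,h)$ is the kernel of $S_r\Gamma(t,s)S_r$, where $S_r$ is convolution with the even function $\psi_r$. As $n\to\infty$, these operators converge strongly to $\Gamma(t,s)$. Any weak-$*$ limit point of their kernels in $\L^\infty(\R^{4d})$ is thus a kernel for $\Gamma(t,s)$, and it obeys the same bound. This is \eqref{eq:upper} with $C_1=\alpha/12$.
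\end{proof}

\end{document}
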